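\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pf}[1]{\medskip\noindent{\it #1:}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{Sharp Enhancement Laws for Average Front Speeds in Random Shears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for the quadratic enhancement law of averaged reaction-diffusion front speeds in weak random shears. The results cover monostable, ignition and bistable reactions $f$ in channels of any dimension. If $f'(0)\le0$, or if the channel is two dimensional, the law holds exactly when the Taylor dispersion of the shear has finite mean. If $f'(0)>0$ in higher dimensions, an explicit tail condition is needed as well. For stationary shears the optimal moment exponent is determined. In two and three dimensions, finite variance gives the law and a finite third moment gives a cubic remainder. For strong shears, the speed stays within $2\sqrt{\max f'}$ of a linear function of the amplitude, so the averaged linear law holds whenever the speed is integrable.
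\end{abstract}

\section{Introduction}

The effect of a shear flow on the speed of a reaction front is summarized by two laws. A weak shear changes the speed quadratically in its amplitude \cite{CW,PX,HPS}, and a strong shear changes it linearly \cite{KR,B,HZ,DZZ}. A random shear has realizations of all sizes, so these laws need not survive averaging. Nolen and Xin \cite{NX1} studied this question for Kolmogorov-Petrovsky-Piskunov (KPP) reactions. For a stationary shear $b$, they proved the averaged quadratic law, with cubic remainder, when $\E\norm{b}_\infty^6<\infty$, and the averaged linear law when $\E\norm{b}_\infty<\infty$. Their simulations pointed to a quadratic law for other reactions too. In \cite{NX2} they obtained it, with probability close to one, for ignition and bistable reactions and Gaussian shears in rectangular channels of dimension two and three. The expectation, general cross sections and higher dimensions were left open there. A related result of Zlato\v s \cite{Z} shows that in two dimensional periodic flows the speed is comparable to the square root of the effective diffusivity, and that this fails in higher dimensions.

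Here we determine exactly which random shears obey the quadratic law. Let $D=\R\times\Omega$, where $\Omega\subset\R^d$ is a smooth bounded domain and $d=n-1\ge1$. The equation is
\begin{equation}
u_t=\Delta u+b(y)u_x+f(u),\qquad (x,y)\in D,
\end{equation}
with Neumann boundary conditions and $b\in C(\overline\Omega)$. We assume that $f\in C^2([0,1])$, $f(0)=f(1)=0$, $f'(1)<0$, and that $f$ is of one of three types.
\begin{itemize}
\item Monostable: $f>0$ on $(0,1)$.
\item Ignition: $f=0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$, where $0<\theta<1$.
\item Bistable: $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,1)$, and $f'(0)<0<f'(\theta)$. In this case $\Omega$ is assumed convex, so that fronts exist.
\end{itemize}
A front is a solution $u=U(x+ct,y)$ with $0<U<1$, that is,
\begin{equation}\label{front}
\Delta U+(b-c)U_x+f(U)=0,\qquad \partial_\nu U=0,\qquad U(-\infty,\cdot)=0,\quad U(+\infty,\cdot)=1,
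\end{equation}
the limits being uniform in $y$.

We use the following results of Berestycki and Nirenberg \cite{BN}. For ignition and bistable $f$ there is a unique speed $c^*(b)$. The front is unique up to translation, has $U_x>0$, and converges exponentially at both ends, together with its gradient. For monostable $f$ there is a least speed $c^*(b)$, attained by a front with $U_x>0$. For the KPP reaction $ru(1-u)$,
\begin{equation}\label{kpp}
c^*(b)=\inf_{\lambda>0}\frac{\lambda^2+r+\mu(\lambda b)}{\lambda},\qquad
\mu(V)=\sup_{\norm{w}_2=1}\big(\avg{Vw^2}-\norm{\nabla w}_2^2\big).
\end{equation}
Here $\avg{\cdot}$ is the average over $\Omega$, and $\norm{\cdot}_p$ is the $L^p$ norm for the normalized measure on $\Omega$. Thus $\mu(V)$ is the principal Neumann eigenvalue of $\Delta_y+V$. We write $c_0=c^*(0)$.

Two functionals of the shear govern the results. Put $b_1=b-\avg b$, let $-\Delta_y\chi=b_1$ with $\partial_\nu\chi=0$, and define
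\begin{equation}\label{kg}
k=\avg{|\nabla\chi|^2},\qquad
\gamma=\sup\big\{\avg{b_1w^2}:\ \norm{w}_2^2+\norm{\nabla w}_2^2\le1\big\}.
\end{equation}
The number $k$ is the Taylor dispersion: $1+k$ is the effective diffusivity along the channel. The number $\gamma$ also detects thin fast jets. For a random shear of amplitude $\delta$, the quadratic law takes the form
\begin{equation}\label{law}
\E\big[c^*(\delta b)-\delta\avg b\big]=c_0+\frac{c_0\delta^2}{2}\,\E k+o(\delta^2).
\end{equation}
When $f'(0)\le0$ or $n=2$, we prove it under the sole condition $\E k<\infty$. When $f'(0)>0$ we also require $\Prob(\gamma>t)=o(t^{-2})$. Theorem \ref{main} shows that these conditions are necessary. For stationary shears with $n=2,3$, the remainder is $O(\delta^3)$ as soon as $\E|b(0)|^3<\infty$. This replaces the sixth moment of the supremum in \cite{NX1}, and it holds for all three types of reaction.

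The main difficulty is the bound $|c^*(b)-\avg b-c_0|\le Ck$ for $f'(0)\le0$. When $n\ge3$, a small value of $k$ gives no pointwise control of $\chi$, and the same bound is false for KPP reactions. We prove it by energy estimates at the leading edge of the front.

For strong shears, the limit of $c^*(\delta b)/\delta$ was shown to exist by Berestycki \cite{B} for KPP reactions, by Hamel and Zlato\v s \cite{HZ} for nonnegative reactions, and by Ding, Zhang and Zhang \cite{DZZ} for bistable ones. The last two works treat periodic cross sections and study the limiting profiles as well, but their theorems give no rate. We obtain an explicit rate that is uniform in the shear.

Section 2 contains the estimates for a fixed shear. Section 3 derives the averaged laws from them. Section 4 gives examples showing sharpness, and Section 5 contains concluding remarks.

\section{Speed Estimates for a Fixed Shear}

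Since $c^*(b)=\avg b+c^*(b_1)$, we assume in this section that $\avg b=0$. Then
\begin{equation}\label{dual}
|\avg{bw}|=|\avg{\nabla\chi\cdot\nabla w}|\le\sqrt k\,\norm{\nabla w}_2,\qquad w\in H^1(\Omega).
\end{equation}
Fix a finite exponent $q$ with $q\ge2$ and $q>d$. For $n=2$ we may take $q=2$. Constants depend only on $f$, $\Omega$ and $q$, never on $b$.

\begin{prop}\label{p1}
There is $\eps_0>0$ such that, if $\eps=\norm{\nabla\chi}_q\le\eps_0$, then
\[
\Big|c^*(b)-c_0-\frac{c_0k}{2}\Big|\le C\eps^3 .
\]
\end{prop}

\begin{prop}\label{p2}
If $f'(0)>0$, then $\gamma/C\le c^*(b)\le C(1+\gamma)$. There is $\gamma_0>0$ such that $0\le c^*(b)-c_0\le Ck$ whenever $\gamma\le\gamma_0$.
\end{prop}

\begin{prop}\label{p3}
If $f'(0)\le0$, then $|c^*(b)-c_0|\le C\min(k,\sqrt k)$ for every $b$.
\end{prop}

The coefficient $c_0k/2$ is known from \cite{PX,HPS,NX1,NX2}. What matters for averaging is the norm that controls the error. Proposition \ref{p1} also covers all monostable reactions, whether the front is pulled or pushed.

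\subsection{Comparison Principles}

We begin with a version of the sliding method of \cite{BN}. Functions on $D$ in this subsection and the next belong to $W^{2,p}_{loc}(\overline D)$ for some $p>n$ and satisfy the Neumann condition.

\begin{lem}\label{slide}
Let $QV=\Delta V+(b-\sigma)V_x+f(V)$. Let $V_1,V_2:D\to[0,1]$ be nondecreasing in $x$, with $QV_1\ge0\ge QV_2$. Suppose that for some $\beta\ge0$ and $\eta_1>0$,
\[
\beta^2+\beta(b(y)-\sigma)+f'(s)\le0\qquad(y\in\Omega,\ 0\le s\le\eta_1),
\]
and that $e^{-\beta x}V_1\to0$ as $x\to-\infty$ and $V_2\to1$ as $x\to+\infty$, uniformly in $y$. If $V_1\le V_2(\cdot+h,\cdot)$ fails for some $h$, then $V_1$ is a translate of $V_2$.
\end{lem}

\pf{Proof} Decrease $\eta_1$ so that $\eta_1<1/2$ and $f'\le0$ on $[1-\eta_1,1]$. Set $z_h=V_1-V_2(\cdot+h,\cdot)$.

Consider a left half cylinder on which $V_1\le\eta_1$. If $z_h\le0$ on its end section, then $z_h\le0$ throughout it. Otherwise $e^{-\beta x}z_h$ would attain a positive maximum. Where it is positive, this function is a subsolution of an elliptic equation with nonpositive zeroth order coefficient, so the strong maximum principle and Hopf's lemma give a contradiction. The same argument, with no weight, applies on a right half cylinder where $V_2(\cdot+h,\cdot)\ge1-\eta_1$.

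Applying these two facts at one section far to the left gives $z_h\le0$ for large $h$. Let $h_*$ be the least such $h$, which is finite by hypothesis. By the strong maximum principle, either $z_{h_*}\equiv0$ or $z_{h_*}<0$ on $\overline D$. In the second case, for any fixed large $R$, we have $z_h<0$ on $\{|x|\le R\}$ for $h$ slightly below $h_*$. The two facts extend $z_h\le0$ to $D$, contradicting the choice of $h_*$. \qed

Let $f$ be of ignition or bistable type, and let $V$ connect $0$ to $1$ with $V_x>0$. Lemma \ref{slide} with $\beta=0$ gives the min-max bounds of \cite{H,HPS}:
\begin{equation}\label{minmax}
\operatorname*{ess\,inf}_D\Psi\le c^*(b)\le\operatorname*{ess\,sup}_D\Psi,\qquad
\Psi=\frac{\Delta V+bV_x+f(V)}{V_x}.
\end{equation}
For instance, if $\sigma=\operatorname{ess\,sup}\Psi<c^*$, the front is a strict subsolution and $V$ is a supersolution, so they cannot be translates.

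As in \cite{BN}, monostable reactions are handled by a cutoff. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,1]$, $\zeta>0$ on $(1,2)$ and $\zeta=0$ on $[2,\infty)$. For small $\tau>0$, the function
\[
f_\tau(s)=f(s)\,\zeta(\log s/\log\tau)
\]
is an ignition reaction, and it increases to $f$ as $\tau\to0$. The quantities $|f_\tau'(s)|$ and $|sf_\tau''(s)|$ are bounded uniformly, and $\max f_\tau'\le\max f'+o(1)$. By \eqref{minmax}, the speed for $f_\tau$ increases as $\tau$ decreases and is at most $c^*(b)$.

Normalize the corresponding fronts by fixing $\avg{U(0,\cdot)}\in(0,1)$. A subsequence converges in $C^1_{loc}$ to a monotone solution. Its limits at $\pm\infty$ solve $\Delta_yv+f(v)=0$, so $\avg{f(v)}=0$ and $v\equiv0$ or $v\equiv1$. The limit is therefore a front, and the speeds converge to $c^*(b)$. Consequently, for all three types, $c^*$ is nondecreasing in $f$, and
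\begin{equation}\label{lip}
|c^*(b)-c^*(\tilde b)|\le\norm{b-\tilde b}_\infty .
\end{equation}

Let $U_0(x)$ be the planar front with speed $c_0$, and put
\[
m=U_0''/U_0',\qquad \psi=U_0'e^{-c_0x}.
\]
The function $m$ solves $m'=c_0m-m^2-f'(U_0)$ on all of $\R$. Since it does not blow up in either direction, $|m|\le|c_0|+\norm{f'}_\infty^{1/2}$. Integrating $U_0''=mU_0'$ gives $U_0'\le CU_0$. With $A=\partial^2+(2m-c_0)\partial$, we find $Am=-f''(U_0)U_0'$. Hence there is $\Lambda>0$, valid also for all cutoffs $f_\tau$, such that
\begin{equation}\label{mb}
|m|+|m'|+|Am|\le\Lambda .
\end{equation}
We also have
\begin{equation}\label{psi}
\psi'=-f(U_0)e^{-c_0x},\qquad \psi''+c_0\psi'+f'(U_0)\psi=0 .
\end{equation}
When $f'(0)\le0$, the phase plane analysis of \cite{AW} shows that $U_0$ converges exponentially at both ends and that $\psi$ is bounded. Moreover, $\psi$ decays exponentially at $+\infty$, and $\psi'$ does so at both ends. If $f'(0)=0$, then $c_0>0$ and $U_0\le Ce^{c_0x}$.

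From now on $\int_D$ stands for $\int_\R\avg{\cdot}\,dx$, and $\bar U(x)=\avg{U(x,\cdot)}$. The next lemma uses the weight of Benguria and Depassier \cite{BD}.

\begin{lem}\label{pos}
If $f\ge0$, then $c^*(b)\ge c_0$.
\end{lem}

\pf{Proof} It suffices to treat ignition reactions. Define $\varphi$ by $\varphi(U_0)=\psi$. By \eqref{psi}, $\varphi'(U_0)=-f(U_0)e^{-c_0x}/U_0'$. This is nonpositive, and it is bounded because it vanishes for $U_0\le\theta$ and $f(U_0)/U_0'=c_0-m$. Multiplying \eqref{front} by $\varphi(U)$ and using $\avg b=0$, we get
\[
c^*\int_0^1\varphi=\int_D\big(f(U)\varphi(U)-\varphi'(U)|\nabla U|^2\big)
\ge2\int_D\sqrt{-f\varphi\varphi'}(U)\,U_x=2\int_0^1\sqrt{-f\varphi\varphi'} .
\]
For $b=0$ and $U=U_0$ equality holds, so the right side is $c_0\int_0^1\varphi$. \qed

\subsection{Test Functions}

We specify a test function through its level surfaces, by $V(X(\xi,y),y)=U_0(\xi)$, where $X_\xi>0$ and $\partial_\nu X=0$. Then $V_x=U_0'/X_\xi$ and $\nabla_yV=-V_x\nabla_yX$. Differentiating again gives
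\begin{equation}\label{hod}
\Psi=b-\Delta_yX+(\partial_\xi+m)\frac{1+|\nabla_yX|^2}{X_\xi}+(c_0-m)X_\xi,\qquad m=m(\xi).
\end{equation}
Errors that depend only on $y$ will be absorbed as follows. Let $B>0$ and $\rho\in L^\infty(\Omega)$, and let $\phi>0$ be the principal eigenfunction of $\Delta_y+B\rho$. Then $\vartheta=-B^{-1}\log\phi$ satisfies
\begin{equation}\label{ch}
-\Delta_y\vartheta+B|\nabla\vartheta|^2+\rho=\mu(B\rho)/B .
\end{equation}

\pf{Proof of Proposition \ref{p1}} We treat ignition and bistable reactions, with constants depending on $f$ only through bounds for $\Lambda$ and $|c_0|$. The monostable case then follows by letting $\tau\to0$. We may assume $0<\eps\le1$.

Put $g=|\nabla\chi|^2-k$, so that $\avg g=0$ and $\norm g_{q/2}\le2\eps^2$. Define
\[
Z(\xi,y)=-\int_0^\infty (e^{tA}m)(\xi)\,(e^{t\Delta_y}g)(y)\,dt ,
\]
where $e^{t\Delta_y}$ is the Neumann heat semigroup. By the maximum principle, $|e^{tA}m|\le\Lambda$ and $|Ae^{tA}m|=|e^{tA}Am|\le\Lambda$. By interpolation, the first two derivatives of $e^{tA}m$ are bounded uniformly in $t$. If $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta_y$, then \cite[Lemma 1.3]{W}
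\begin{align*}
\norm{e^{t\Delta_y}g}_\infty&\le C(1+t^{-d/q})e^{-\lambda_1t}\norm g_{q/2},\\
\norm{\nabla e^{t\Delta_y}g}_q&\le C(1+t^{-1/2-d/(2q)})e^{-\lambda_1t}\norm g_{q/2}.
\end{align*}
Both right sides are integrable in $t$, since $q>d$. Therefore $(\Delta_y+A)Z=mg$, $\partial_\nu Z=0$, and
\[
|Z|+|Z_\xi|+|Z_{\xi\xi}|\le C\eps^2,\qquad
|\nabla_yZ|+|\nabla_yZ_\xi|\le H(y),\qquad \norm H_q\le C\eps^2,
\]
where $H=C\int_0^\infty|\nabla e^{t\Delta_y}g|\,dt$. Since $g$ is bounded, $H$ is bounded and $Z\in W^{2,p}_{loc}$ for all finite $p$.

With $\vartheta=\vartheta(y)$ to be chosen, take
\[
X=(1+k/2)\xi-\chi+Z+\vartheta .
\]
The stretching of $\xi$ is borrowed from \cite{NX2}. Write $X_\xi=1+v$ and $G=|\nabla_yX|^2$. Then $v=k/2+Z_\xi$ and $|v|+|v_\xi|\le C\eps^2$, so $X$ is admissible for small $\eps$. Expanding \eqref{hod} gives
\begin{align*}
\Psi&=c_0-\Delta_yZ-\Delta_y\vartheta+(c_0-2m)v-v_\xi+mG+O(\eps^4+\eps^2G+|G_\xi|)\\
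&=c_0+\frac{c_0k}{2}-\Delta_y\vartheta+m(G-|\nabla\chi|^2)+O(\eps^4+\eps^2G+|G_\xi|).
\end{align*}
Now $|\nabla_yX+\nabla\chi|\le H+|\nabla\vartheta|$ and $|G_\xi|\le2H\sqrt G$. Young's inequality yields
\[
\Big|\Psi-c_0-\frac{c_0k}{2}+\Delta_y\vartheta\Big|\le\rho+B|\nabla\vartheta|^2,\qquad
\rho=C\Big(\eps^4+\eps|\nabla\chi|^2+\frac{H^2}{\eps}\Big),\quad B=\frac C\eps .
\]
Neither $\rho$ nor $B$ depends on $\vartheta$. Taking $\vartheta$ from \eqref{ch}, and then its negative, we obtain from \eqref{minmax}
\[
|c^*-c_0-c_0k/2|\le\mu(B\rho)/B .
\]
Finally $\norm{B\rho}_{q/2}\le C\eps^2$, so Sobolev's inequality gives $\avg{B\rho w^2}\le C\eps^2(\norm w_2^2+\norm{\nabla w}_2^2)$. For small $\eps$ it follows that $\mu(B\rho)\le C\eps^2$, and hence $\mu(B\rho)/B\le C\eps^3$. \qed

\pf{Proof of Proposition \ref{p2}} There are $r,r'>0$ with $rs(1-s)\le f(s)\le r's(1-s)$, so $c^*$ lies between two speeds of the form \eqref{kpp}. For $\lambda=1/(1+\gamma)$ we have $\mu(\lambda b)\le1$, which gives $c^*\le C(1+\gamma)$.

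Let $w$ be admissible in \eqref{kg}. Put $t=\min(r,1/2)$ and $\tilde w=(1-t\norm w_2^2+tw^2)^{1/2}$. Then $\norm{\tilde w}_2=1$, $\norm{\nabla\tilde w}_2^2\le t$ and $\avg{b\tilde w^2}=t\avg{bw^2}$. Thus $\mu(\lambda b)\ge\lambda t\gamma-r$ for all $\lambda>0$, and $c^*\ge t\gamma$.

Next take $X=\xi+\vartheta$ in \eqref{hod}, with $\vartheta$ given by \eqref{ch} for $B=\Lambda$ and $\rho=b$. For each cutoff, and hence for $f$, this gives $c^*\le c_0+\mu(\Lambda b)/\Lambda$. If $\norm w_2=1$, write $w=\avg w+z$. By \eqref{dual} and Poincar\'e's inequality,
\[
\avg{bw^2}=2\avg w\avg{bz}+\avg{bz^2}\le2\sqrt k\,\norm{\nabla w}_2+C\gamma\norm{\nabla w}_2^2 .
\]
So $\mu(\Lambda b)\le2\Lambda^2k$ if $C\Lambda\gamma\le1/2$. The bound $c^*\ge c_0$ is Lemma \ref{pos}. \qed

\subsection{The Leading Edge}

We now prepare the proof of Proposition \ref{p3}. Integral identities have long been used to bound front speeds \cite{KR,Z}. Here they are applied on half cylinders.

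Let $(c,U)$ be a front for an ignition or bistable reaction $g$ that satisfies
\[
g(s)\le-\kappa s+K_2s^2\quad\text{on }[0,1],\qquad\kappa\ge0 .
\]
Translate it so that $\bar U(0)=\eta$, and define
\[
I(x)=\int_{-\infty}^x\avg{|\nabla U|^2},\qquad S(x)=I(x)+\int_{-\infty}^x\avg{U^2}.
\]
Fix $\alpha=1/n$. For $x\le0$ we have $\norm U_2^2\le\eta$, so the H\"older and Sobolev inequalities on $\Omega$ give
\[
\avg{U^3}\le\avg{U^{2+\alpha}}\le\norm U_2^\alpha\norm U_{4/(2-\alpha)}^2\le C\eta^{\alpha/2}S'.
\]
Multiplying \eqref{front} by $U$ and integrating up to $x$ gives
\[
I=\avg{UU_x}+\tfrac12\avg{(b-c)U^2}+\int_{-\infty}^x\avg{Ug(U)} .
\]
By \eqref{dual} and $U\le1$, it follows that for $x\le0$
\begin{equation}\label{en}
I+\kappa\int_{-\infty}^x\avg{U^2}\le(\norm U_2+\sqrt k)\sqrt{S'}-\frac c2\norm U_2^2+C\eta^{\alpha/2}S .
\end{equation}
Integrating \eqref{front} itself gives, for every $x$,
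\begin{equation}\label{flux}
c\,\bar U=\bar U'+\avg{bU}+\int_{-\infty}^x\avg{g(U)}\le\sqrt{(1+k)I'}+\int_{-\infty}^x\avg{g(U)} .
\end{equation}

\begin{lem}\label{edge}
Let $g$ be an ignition reaction with $g(s)\le K_2s^2$, whose planar speed is at least $c_1>0$. There are positive $\eta_0,\eps_1,C$, depending only on $K_2,c_1,\Omega$, with the following properties.

(a) If $\eta\le\eta_0$ and $\sqrt k\le\eps_1c$, then $S\le C(\norm U_2+\sqrt k)\sqrt{S'}$ for $x\le0$.

(b) For every $b$, we have $c\le C\sqrt{1+k}$.
\end{lem}

\pf{Proof} (a) Lemma \ref{pos} gives $c\ge c_1$. Taking $\eps_1\le1$, we have $(1+k)/c^2\le1+c_1^{-2}$. Put $T(x)=\int_{-\infty}^xS^2$. The last integral in \eqref{flux} is at most $K_2S$. Squaring \eqref{flux}, integrating, and using Poincar\'e's inequality, we find
\[
S\le CI+\int_{-\infty}^x\bar U^2\le CI+Cc^{-2}T .
\]
Insert \eqref{en} with $\kappa=0$. For small $\eta$ the term $C\eta^{\alpha/2}S$ can be absorbed, and
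\[
S\le C_1(\norm U_2+\sqrt k)\sqrt{S'}+C_1c^{-2}T\qquad(x\le0),
\]
with $C_1$ independent of $\eta$ and $\eps_1$.

Since $S$ increases and decays exponentially at $-\infty$, we have $T\le S\int_{-\infty}^xS=o(S)$ there. Let $(-\infty,x_0]$ be the largest half line in $(-\infty,0]$ on which $C_1c^{-2}T\le S/2$. On it,
\begin{equation}\label{boot}
S\le2C_1(\norm U_2+\sqrt k)\sqrt{S'} .
\end{equation}
Squaring and integrating gives $T\le4C_1^2(\sqrt\eta+\sqrt k)^2S$. Hence, if $\eta_0$ and $\eps_1$ are small,
\[
C_1c^{-2}T\le4C_1^3(\sqrt\eta/c_1+\eps_1)^2S\le S/4\qquad(x\le x_0).
\]
By continuity $x_0=0$, and \eqref{boot} is the assertion.

(b) We may assume $\sqrt k\le\eps_1c$. Take $\eta=\eta_0$. The identities on the whole cylinder are $c=\int_Dg(U)$ and $I(\infty)=\int_DUg(U)-c/2$, so $I(\infty)\le c/2$. Let $t=\min(1/4,\eta_0/(4K_2))$ and $\ell=tc$. Then $\int_{-\ell}^\ell S'\le c/2+2\ell\le c$. So there are $x_1\in[-\ell,0]$ and $x_2\in[0,\ell]$ at which $S'\le1/t$. Apply \eqref{flux} at $x_2$ and part (a) at $x_1$:
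\[
c\eta_0\le\sqrt{(1+k)/t}+K_2S(x_1)+2K_2\ell\le C\sqrt{1+k}+c\eta_0/2 .
\]
This proves (b). \qed

We deduce that
\begin{equation}\label{glob}
|c^*(b)|\le C\sqrt{1+k}\qquad\text{whenever }f'(0)\le0 .
\end{equation}
Indeed, if $f\ge0$ then $f(s)\le K_2s^2$, and part (b) applies to $f$ or, uniformly, to its cutoffs. A bistable $f$ lies below some ignition reaction, which gives the upper bound. The lower bound follows from the reflection
\begin{equation}\label{refl}
\big(U,\,b,\,c,\,f(s)\big)\mapsto\big(1-U(-x,y),\,-b,\,-c,\,-f(1-s)\big),
\end{equation}
which preserves \eqref{front} and $k$.

\begin{lem}\label{tail}
Let $f'(0)\le0$. There are $\eta\in(0,1/2)$ and $a,k_0,C>0$ such that, if $k\le k_0$, some front $U$ with speed $c^*(b)$ has the following properties. Its $H^1$ norm on every cylinder of unit length is at most $C$. If $\bar U(x_-)=\eta$ and $\bar U(x_+)=1-\eta$, then for all $L\ge0$
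\begin{equation}\label{tl}
\norm U_{H^1(x<x_--L)}^2+\norm{1-U}_{H^1(x>x_++L)}^2\le C(e^{-aL}+k).
\end{equation}
\end{lem}

\pf{Proof} For monostable $f$ we prove the bounds for the cutoffs, uniformly in $\tau$, and pass to the limit by Fatou's lemma. Take $k_0\le1$, so that $|c|\le C$ by \eqref{glob}. Multiply \eqref{front} by $\omega^2U$, with $\omega\in C_c^\infty(\R)$, and integrate by parts. The shear term is $-\int_D\omega\omega'bU^2$, which by \eqref{dual} is at most $C\norm{\omega\nabla U}_{L^2(D)}$ in absolute value. This gives the local bound.

Let $x_-=0$. We claim that $S\le C(S'+k)$ for $x\le0$. If $f'(0)<0$, this follows from \eqref{en} with $\kappa=-f'(0)$ and $\eta$ small. If $f'(0)=0$, it follows from Lemma \ref{edge}(a), which applies for small $k_0$ by Lemma \ref{pos}.

The claim and the local bound give $S(0)\le C$. The claim also says that $(S-Ck)e^{-x/C}$ is nondecreasing. Hence $S(-L)\le Ce^{-L/C}+Ck$. Since $f'(1)<0$, the reflection \eqref{refl} reduces the other end to the case $\kappa>0$. \qed

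\subsection{Control by the Taylor Dispersion}

\pf{Proof of Proposition \ref{p3}} By \eqref{glob}, only small $k$ needs attention. Suppose that the assertion fails. Then there are shears $b_j$ with $0<k_j\to0$ whose speeds satisfy $|c_j-c_0|/k_j\to\infty$. Let $U_j$ be the fronts of Lemma \ref{tail}, translated so that $\bar U_j(0)=\eta$, and normalize $U_0(0)=\eta$. We pass to subsequences freely, and assume $c_j\to c_\infty$.

\medskip\noindent{\it Step 1: convergence to the planar front.}
The fronts $U_j$ converge weakly in $H^1_{loc}$ to a function $U^-$. Their translates by $x_{+,j}$ converge to a function $U^+$. For a test function $\phi$, \eqref{dual} gives
\[
\int_Db_j\,\partial_xU_j\,\phi=-\int_Db_jU_j\phi_x=O(\sqrt{k_j}).
\]
So $U^\pm$ are monotone solutions of $\Delta U-c_\infty U_x+f(U)=0$ with Neumann conditions. They satisfy $\bar U^-(0)=\eta$ and $\bar U^+(0)=1-\eta$. By \eqref{tl} and elliptic estimates, $U^-\le Ce^{ax/2}$, and $U^+\to1$ uniformly as $x\to+\infty$.

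We have $c_\infty\ge c_0$. For $f\ge0$ this is Lemma \ref{pos}. For bistable $f$, if $c_\infty\le c_0$, then Lemma \ref{slide} applies with zero shear, $\sigma=c_0$, $V_1=U_0$ and $V_2=U^+$. It shows that $U^+$ is a translate of $U_0$, so $c_\infty=c_0$.

Now apply Lemma \ref{slide} with zero shear, $\sigma=c_0$, $V_1=U^-$ and $V_2=U_0$. Take $\beta=0$ in the ignition and bistable cases, and $0<\beta<\min(a/2,c_0)$ in the monostable case. We obtain $U^-=U_0$ and $c_\infty=c_0$. In particular $x_{+,j}$ is bounded. By \eqref{tl}, $W_j=U_j-U_0$ belongs to $H^1(D)$ and tends to zero in $L^2(D)$.

\medskip\noindent{\it Step 2: two inequalities.}
Drop the index $j$, and put $s=c-c_0$ and $N=\norm W_{H^1(D)}$. The difference $W$ solves
\begin{equation}\label{W}
\Delta W-c_0W_x+f(U)-f(U_0)=(s-b)U_x .
\end{equation}
Multiply by $W$. Since $\int_\R WW_x\,dx=0$ for each $y$,
\[
\int_D|\nabla W|^2=\int_D(f(U)-f(U_0))W-\int_D(s-b)U_0'W .
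\]
Together with \eqref{dual} and Step 1, this shows that $N\to0$. Since $|W|\le1$ and $H^1(D)\subset L^{2+\alpha}(D)$, it also gives
\begin{equation}\label{i1}
\int_D|\nabla W|^2\le\int_Df'(U_0)W^2+CN^{2+\alpha}+C(|s|+\sqrt k)N .
\end{equation}
Next multiply \eqref{W} by $\psi$. The linear terms cancel by \eqref{psi}, and we get
\[
s\int_DU_x\psi=-\int_DbW\psi'+\int_D\big(f(U)-f(U_0)-f'(U_0)W\big)\psi .
\]
The integral on the left is at least $(\bar U(1)-\bar U(0))\min_{[0,1]}\psi$, which stays away from zero. Therefore
\begin{equation}\label{i2}
|s|\le C(\sqrt k\,N+N^2).
\end{equation}
Since $|s|/k\to\infty$, \eqref{i2} forces $\sqrt k=o(N)$, and then $s=o(N)$.

\medskip\noindent{\it Step 3: $W/N\to0$ in $L^2_{loc}$.}
Let $Y$ be a weak limit of $W/N$ in $H^1(D)$. Divide \eqref{W} by $N$. Against a test function, the right side contributes $O((|s|+\sqrt k)/N)$, and the nonlinear remainder contributes $O(N)$. Thus
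\[
\Delta Y-c_0Y_x+f'(U_0)Y=0,\qquad\partial_\nu Y=0,\qquad\bar Y(0)=0 .
\]
Expand $Y$ in Neumann eigenfunctions of $\Omega$. The coefficient $z\in H^1(\R)$ belonging to an eigenvalue $\lambda$ solves $z''-c_0z'+(f'(U_0)-\lambda)z=0$.

Suppose $\lambda>0$. Choose $R$ so that $f'(U_0)<\lambda$ for $|x|\ge R$, and let $t=\max_{[-R,R]}|z|/U_0'$. If $t>0$, the functions $tU_0'\pm z$ are strict supersolutions. They are nonnegative on $[-R,R]$, hence on $\R$ by the maximum principle. One of them vanishes at a point, which is impossible. So $z=0$.

Suppose $\lambda=0$. The expression $(z'U_0'-zU_0'')e^{-c_0x}=z'\psi-z(\psi'+c_0\psi)$ is constant and integrable near $+\infty$, so it vanishes. Then $z$ is a multiple of $U_0'$, and $z(0)=0$ gives $z=0$. Hence $Y=0$, and the claim follows by local compactness.

\medskip\noindent{\it Step 4: no mass escapes to infinity.}
By Step 3 and \eqref{i1},
\begin{equation}\label{i3}
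\int_D|\nabla W|^2+|f'(0)|\int_{x<0}W^2+|f'(1)|\int_{x>0}W^2=o(N^2).
\end{equation}
If $f'(0)<0$, this contradicts the definition of $N$.

Let $f'(0)=0$, and put $L=1/N$. By \eqref{tl},
\[
\int_{x<-L}W^2\le C(e^{-aL}+e^{-2c_0L}+k)=o(N^2).
\]
By \eqref{i3} and Poincar\'e's inequality, $\int_D(W-\bar W)^2=o(N^2)$. It remains to estimate $\bar W$ on $(-L,0)$. Averaging \eqref{W} and integrating gives
\[
c_0\bar W=\bar W'+\avg{bW}-s\bar U+\int_{-\infty}^x\avg{f(U)-f(U_0)} .
\]
The first three terms on the right are $o(N)$ in $L^2(-\infty,0)$, by \eqref{i3}, \eqref{dual} and \eqref{tl}. Since $f'(0)=0$, we have $|f(U)-f(U_0)|\le C(U_0|W|+W^2)$. For $x\le0$, the last term is therefore at most
\[
Ce^{c_0x/2}\Big(\int_{x<0}U_0W^2\Big)^{1/2}+CN^2=e^{c_0x/2}\,o(N)+CN^2
\]
in absolute value, where Step 3 was used. Its norm in $L^2(-L,0)$ is at most $o(N)+C\sqrt L\,N^2=o(N)$. Thus $\int_{x<0}W^2=o(N^2)$, and \eqref{i3} again gives the contradiction $N^2=o(N^2)$. \qed

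\section{Average Speed Asymptotics}

Let $b$ now be any random element of $C(\overline\Omega)$. Its speed is measurable by \eqref{lip}. The quantities $\chi$, $k$ and $\gamma$ are formed from $b_1$ as in \eqref{kg}, and the enhancement is
\[
M(\delta)=c^*(\delta b)-c_0-\delta\avg b=c^*(\delta b_1)-c_0 .
\]
By Proposition \ref{p1}, $M(\delta)/\delta^2\to c_0k/2$ for every realization as $\delta\to0^+$. We say that \emph{the quadratic law holds} if this convergence takes place in $L^1(\Prob)$.

If $f\ge0$, then $M\ge0$. By Scheff\'e's lemma, the law is then equivalent to \eqref{law} with $\E k$ finite. For bistable $f$ the enhancement can have either sign, and convergence in $L^1$ is a stronger statement than \eqref{law}. Recall that $c_0=0$ only for a bistable $f$ with $\int_0^1f=0$.

\begin{theo}\label{main}
Let $f$ be monostable, ignition or bistable, with $c_0\ne0$.

(i) If $f'(0)\le0$ or $n=2$, the quadratic law holds if and only if $\E k<\infty$.

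(ii) If $f'(0)>0$, it holds if and only if
\begin{equation}\label{cond}
\E k<\infty\qquad\text{and}\qquad\lim_{t\to\infty}t^2\,\Prob(\gamma>t)=0 .
\end{equation}

(iii) For $2\le p\le3$ and all $\delta>0$,
\[
\E\Big|M(\delta)-\frac{c_0\delta^2k}{2}\Big|\le C\,\delta^p\,\E\norm{\nabla\chi}_q^p .
\]
If $c_0=0$, the sufficiency in (i) and the estimate (iii) remain true.
\end{theo}

\pf{Proof} If $c_0\ne0$ and $\E k=\infty$, Fatou's lemma gives $\E|M(\delta)|/\delta^2\to\infty$. So $\E k<\infty$ is necessary. If $f'(0)\le0$, Proposition \ref{p3} gives $|M(\delta)|\le C\delta^2k$, and sufficiency follows by dominated convergence.

Let $f'(0)>0$ and assume \eqref{cond}. On the event $\{\delta\gamma\le\gamma_0\}$, Proposition \ref{p2} gives $0\le M(\delta)\le C\delta^2k$, so dominated convergence applies there. On its complement, $0\le M(\delta)\le C\delta\gamma$. By \eqref{cond},
\[
\E[\gamma;\gamma>t]=t\,\Prob(\gamma>t)+\int_t^\infty\Prob(\gamma>t')\,dt'=o(1/t).
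\]
Hence $\E[M(\delta);\delta\gamma>\gamma_0]=o(\delta^2)$, and the law holds.

Conversely, suppose that the law holds. By Proposition \ref{p2} there is $R$ such that $M(\delta)\ge1$ whenever $\delta\gamma>R$. Then
\[
\frac{\Prob(\gamma>R/\delta)}{\delta^2}\le\E\Big|\frac{M(\delta)}{\delta^2}-\frac{c_0k}2\Big|+\frac{c_0}2\,\E[k;\gamma>R/\delta]\longrightarrow0 .
\]
This proves (ii).

Since $\avg{b_1w^2}=2\avg{w\nabla\chi\cdot\nabla w}$, the H\"older and Sobolev inequalities give
\begin{equation}\label{gq}
\gamma\le C\norm{\nabla\chi}_q .
\end{equation}
For $n=2$ and $q=2$ this reads $\gamma\le C\sqrt k$. So $\E k<\infty$ implies \eqref{cond}, which completes (i).

For (iii), put $\eps=\delta\norm{\nabla\chi}_q$. Propositions \ref{p2} and \ref{p3} and \eqref{gq} give $|M(\delta)|\le C\eps^2$ for all $\eps$. Together with Proposition \ref{p1}, this yields $|M(\delta)-c_0\delta^2k/2|\le C\min(\eps^2,\eps^3)\le C\eps^p$. \qed

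\begin{cor}[Stationary Shears]\label{stat}
Let $b$ be a stationary process on $\R^d$ with continuous paths. Put $p_*=2$ if $f'(0)\le0$, and $p_*=\max(2,d/2)$ if $f'(0)>0$.

(a) If $\E|b(0)|^{p_*}<\infty$, the quadratic law holds.

(b) If $\E|b(0)|^p<\infty$ for some $p\ge3$ with $p>d/2$, then
\[
\E\,c^*(\delta b)=c_0+\delta\,\E\,b(0)+\frac{c_0\delta^2}{2}\,\E k+O(\delta^3).
\]
In particular, finite variance suffices for the law when $n\le5$, and a finite third moment suffices for the cubic remainder when $n\le6$.
\end{cor}

\pf{Proof} Stationarity gives $\E\norm b_p^p=\E|b(0)|^p$. Poincar\'e's inequality gives $\sqrt k\le C\norm b_2$. For $p=\max(2,d/2)$, Sobolev's inequality gives $\gamma\le C\norm b_p$, so that $\E\gamma^2<\infty$ when $\E|b(0)|^p<\infty$. This proves (a). If $p\ge3$ and $p>d/2$, the $W^{2,p}$ estimate gives $\norm{\nabla\chi}_q\le C\norm b_p$ for some admissible $q$. Part (b) follows from Theorem \ref{main}(iii). \qed

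For example, let $b$ be the Ornstein-Uhlenbeck process on $[0,L]$ with covariance $\frac{r^2}{2a}e^{-a|y-y'|}$. Nolen and Xin \cite{NX1} computed
\[
\E k=\frac{r^2}{2a}\Big(e^{-aL}\Big(\frac4{L^2a^4}-\frac1{3a^2}\Big)+\frac L{3a}-\frac4{L^2a^4}-\frac5{3a^2}+\frac4{La^3}\Big).
\]
By part (b), their explicit formula for the average KPP speed is valid for all three types of reaction.

We turn to strong shears.

\begin{theo}[Linear Growth]\label{lin}
Let $K=\max f'$. For every $b\in C(\overline\Omega)$, the limit $\Gamma(b)=\lim_{\delta\to\infty}c^*(\delta b)/\delta$ exists, and
\begin{equation}\label{rate}
|c^*(\delta b)-\delta\,\Gamma(b)|\le2\sqrt K\qquad\text{for all }\delta>0 .
\end{equation}
If $b$ is random and $c^*(\delta b)$ is integrable for one $\delta>0$, then it is integrable for all $\delta>0$, and $|\E\,c^*(\delta b)-\delta\,\E\,\Gamma|\le2\sqrt K$.

Suppose that $\E|\avg b|<\infty$. If $f'(0)>0$, integrability is equivalent to $\E\gamma<\infty$. If $f'(0)\le0$, it follows from $\E\sqrt k<\infty$.
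\end{theo}

The constant in \eqref{rate} is attained for $f(u)=u(1-u)$ and $b=0$. The proof doubles the variable $x$, as in continuous dependence estimates for viscosity solutions \cite{JK}.

\pf{Proof} Given $\delta_1\ne\delta_2$, put $\eps_i=1/\delta_i$ and $\sigma_i=c^*(\delta_ib)/\delta_i$. We claim that
\begin{equation}\label{cauchy}
\sigma_1-\sigma_2\le2\sqrt K\,|\eps_1-\eps_2| .
\end{equation}
By \eqref{lip} and the cutoff approximation, we may assume that $b$ is smooth and that $f$ is nonincreasing near $0$ and $1$. After rescaling $x$, the fronts $U_i$ are $C^2$ up to the boundary and solve
\[
\eps_i^2\,\partial_x^2U_i+\Delta_yU_i+(b-\sigma_i)\partial_xU_i+f(U_i)=0 .
\]
Suppose that \eqref{cauchy} fails, and set $\lambda=\sqrt K/|\eps_1-\eps_2|$. Then
\[
K'=\lambda(\sigma_1-\sigma_2)-\lambda^2(\eps_1-\eps_2)^2>K .
\]
Consider
\[
\Phi_h(x,x',y)=U_1(x,y)-U_2(x',y)-F,\qquad F=e^{\lambda(x-x'-h)},\qquad t(h)=\sup\Phi_h\ge0 .
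\]
If $\Phi_h\ge t>0$ at a point, then $x\ge-R$, $x'\le R$ and $x-x'\le h$, with $R$ depending only on $t$. So a positive supremum is attained, and $t(h)\to0$ as $h\to-\infty$. Also $t(h)\to1$ as $h\to+\infty$. Only points with $F\le1$ affect the supremum, so $t(h)$ is continuous. Hence it takes every value in $(0,1)$.

Take a maximum point with value $t\in(0,1)$. The gradient of $\Phi_h$ vanishes there, even if $y\in\partial\Omega$, by the Neumann condition. Hence the Hessian is nonpositive, and $\partial_xU_1=\partial_{x'}U_2=\lambda F$. In particular $\Delta_y(U_1-U_2)\le0$, and
\[
0\ge(\eps_1\partial_x+\eps_2\partial_{x'})^2\Phi_h
=\eps_1^2\,\partial_x^2U_1-\eps_2^2\,\partial_{x'}^2U_2-\lambda^2(\eps_1-\eps_2)^2F .
\]
When the two front equations are subtracted, the terms containing $b$ cancel. We are left with
\begin{equation}\label{dbl}
0<K'F\le f(U_1)-f(U_2)\le K(F+t).
\end{equation}
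Let $t\to0$. Then $F\to0$, so $\partial_xU_1\to0$ and $0<U_1-U_2\to0$ at the maximum points. Since $\partial_xU_1>0$ on $\overline D$, we have $|x|\to\infty$. Eventually both values lie in one interval on which $f$ is nonincreasing. Then $f(U_1)\le f(U_2)$, contradicting \eqref{dbl}.

By symmetry, \eqref{cauchy} holds with $|\sigma_1-\sigma_2|$ on the left. Thus $\Gamma(b)$ exists, and letting $\delta_2\to\infty$ gives \eqref{rate}. The statements about averages follow from \eqref{rate} and Propositions \ref{p2} and \ref{p3}. \qed

\section{Sharpness of the Conditions}

\subsection{Heavy Tailed Amplitudes}

Let $b(y)=A\cos(y_1+\Theta)$, where $\Theta$ is uniform on $[0,2\pi]$, and $A$ is independent of $\Theta$ with $\Prob(A>t)=t^{-p}$ for $t\ge1$. This shear is stationary and has finite moments of all orders below $p$. The ratio $k/A^2$ lies between two positive constants. Assume that $c_0\ne0$.

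For $p=2$ we have $\E k=\infty$, and the quadratic law fails. So the exponent $2$ in Corollary \ref{stat}(a) cannot be lowered.

For $2<p<3$, \eqref{lip} shows that $|M(\delta)-c_0\delta^2k/2|\ge\delta^2A^2/C$ when $\delta A\ge C$. The mean of the left side is therefore at least $\delta^p/C$ for small $\delta$. So no moment of order below three gives a cubic remainder in $L^1$.

For $1<p<2$ and $f\ge0$, we have $0\le M(\delta)\le C\min(\delta^2A^2,\delta A)$, and $M(\delta)\ge\delta^2A^2/C$ when $\delta A\le1/C$. Hence $\E M(\delta)$ is comparable to $\delta^p$ as $\delta\to0$. Every enhancement exponent between $1$ and $2$ thus occurs.

\subsection{Thin Jets}

The tail condition in \eqref{cond} cannot be dropped for any $n\ge3$. This is an instance of the failure, found in \cite{Z}, of the effective diffusivity to determine the speed in higher dimensions.

Let $\beta_j\ge0$ be smooth functions with $\avg{\beta_j}=1$ whose supports shrink to an interior point of $\Omega$. Put $\kappa_j=\sup\avg{\beta_jw}$, over the set of $w$ in \eqref{kg}. Point evaluation is unbounded on $H^1(\Omega)$ for $d\ge2$, so $\kappa_j\to\infty$. The shear $b=(\beta_j-1)/\kappa_j$ has $k\le C$, by Poincar\'e's inequality. By Jensen's inequality $\avg{\beta_jw^2}\ge\avg{\beta_jw}^2$, so $\gamma\ge\kappa_j-1/\kappa_j$.

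Now choose $j$ at random with $\E\kappa_j=\infty$. Every reaction with $f'(0)\le0$ obeys the quadratic law in this shear. Every reaction with $f'(0)>0$ has $\E\,c^*(\delta b)=\infty$ for all $\delta>0$.

A stationary variant shows that the exponent $d/2$ in Corollary \ref{stat}(a) is optimal. Let $2\le p<d/2$. Take a random $A\ge1$ with $\E A=\infty$, and put $\eps=A^{-p/(d-2p)}$. Let $\beta\ge0$ be a nonzero smooth function supported in $\{|y|<1/2\}$, and set
\[
b(y)=\pm A\eps^{-2}\sum_{j\in\mathbb Z^d}\beta\Big(\frac{y-Y-j}{\eps}\Big).
\]
Here $Y$ is uniform on the unit cube, the sign is a fair coin, and $A$, $Y$ and the sign are independent. Then $\E|b(0)|^p=C\,\E[A^p\eps^{d-2p}]<\infty$.

Given a large value of $A$, with probability bounded below the sign is positive and one bump, centered at some $y_0$, lies inside $\Omega$. The function $w=\eps^{1-d/2}\beta((y-y_0)/\eps)$ is bounded in $H^1$ and satisfies $\avg{b_1w^2}\ge A/C-CA\eps^d$. Hence $\E\gamma=\infty$, and the average speed is infinite when $f'(0)>0$.

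\section{Conclusions}

The averaged quadratic law is governed by the sign of $f'(0)$. If $f'(0)\le0$, the Taylor dispersion alone decides whether it holds, in every dimension. If $f'(0)>0$, rare thin jets can dominate the average when $n\ge3$, and \eqref{cond} is the exact condition. The averaged linear law holds, with bounded error, whenever the speed is integrable.

For balanced bistable reactions the quadratic coefficient vanishes, and we have proved only sufficiency. For the cubic remainder, the condition in Theorem \ref{main}(iii) has the optimal exponent, but we have not shown that it is necessary. It would also be of interest to know how the dichotomy changes for shears that depend on time.

\end{document}
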